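\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\bfseries\boldmath #1}:\ }

\title{A Short Proof of Regularity and Projective Normality\\
for the Secant Variety of a Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the secant variety of a linearly normal smooth curve
of genus $g$ and degree at least $2g+3$ is projectively normal and has
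$5$-regular ideal sheaf. Both facts are read off from one Koszul complex on
$C\times C$. The only theorem on projective embeddings that we assume is
Castelnuovo's, and the singularities of the secant variety are never examined.
\end{abstract}

\section{The Result}

Throughout, $C$ is a smooth connected projective curve of genus $g$ over an
algebraically closed field $\Bbbk$ of characteristic zero, or more generally of
characteristic other than $2$. A projective variety is \emph{projectively
normal} if its homogeneous coordinate ring is integrally closed; in particular
such a variety is normal. Our starting point is Castelnuovo's theorem (see
\cite{mumford}, \cite[Ch.~8]{eisenbud}).

\begin{thm}\label{castelnuovo}
A line bundle $G$ on $C$ of degree at least $2g+1$ is very ample, and the map
$\Sym H^0(G)\to\bigoplus_{m\geq0}H^0(G^m)$ is surjective with $3$-regular kernel.
\end{thm}

The purpose of this note is to derive from it the corresponding statement for
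the variety $\Sigma$ of secant lines.

\begin{thm}\label{main}
If $C\subset\PP^n$ is embedded by the complete linear system of a line bundle $L$
with $\deg L\geq 2g+3$, then $\II_\Sigma$ is $5$-regular and $\Sigma\subset\PP^n$
is projectively normal.
\end{thm}

With projective normality asserted for general $L$, this is the main theorem of
Vermeire \cite{vermeire}, who also shows that both numerical bounds are sharp.
Sidman and Vermeire \cite{sv} extended it to every $L$. These papers work on
Bertram's blow-ups \cite{bertram} and require the normality of $\Sigma$. The
original proof of normality had a gap (see \cite{sv2}), which Ullery
\cite{ullery} filled.

The closest work to ours is that of Ein, Niu and Park \cite{enp}, who also treat
higher secant varieties and higher syzygies; see \cite{clps,cp} for varieties of
higher dimension. Their proof of Theorem~\ref{main} has a local part and a global
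part. The local part, which for secant lines goes back to \cite{ullery} and
\cite{chousong}, determines the fibres of a resolution of $\Sigma$ and their
conormal bundles. It then uses the theorem on formal functions to show that
$\Sigma$ is normal and that $\II_{C/\Sigma}$ is the derived direct image of a line
bundle. The global part studies that line bundle by means of a theorem of Danila
and a vanishing theorem on products of $C$, the latter modelled on work of
Rathmann \cite{rathmann}.

Our proof has no local part. We place the coordinate ring of $\Sigma$ inside
$R\otimes R$, where $R$ is the coordinate ring of $C$. There a cycle of three
inclusions, (\ref{cycle}) below, shows at once that this ring is integrally closed
and that $I_C/I_\Sigma$ is a direct summand of a module of sections on
$C\times C$. That module is $4$-regular because $C\times C$ has dimension two. The
global part is also shorter: Danila's theorem is not needed, and Rathmann's
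inductive vanishing theorem is replaced by Serre duality for one bundle of rank
two.

\begin{rem}
Several ideas are borrowed, although we prove everything we use about them. The
bundle $E$ below is the pullback of Schwarzenberger's secant bundle \cite{schw}.
The plan of comparing $\Sigma$ with $C$ through a direct summand of cohomology on
$C\times C$ is that of \cite{enp}, and the statement of
Proposition~\ref{vanishing} is a case of their vanishing theorem
\cite[\S4]{enp}. Lemma~\ref{projection} comes from the proof of
\cite[Prop.~3.2]{rathmann}; it combines Halphen's dimension count with a
filtration of Green and Lazarsfeld \cite{gl}. The dual of the kernel bundle is
also used by Lee, Li and Park \cite[\S3]{llp} to obtain vanishing of Rathmann's
type. Finally, Corollary~\ref{module} is an instance of the Kempf--Weyman method
\cite[Ch.~5]{weyman}.
\end{rem}

\section{The Proof}

Fix $L$ as in Theorem~\ref{main}, and put $V=H^0(C,L)$ and $S=\Sym V$. Let
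$I_C,I_\Sigma\subset S$ be the homogeneous ideals of $C$ and $\Sigma$. A finitely
generated graded $S$-module is \emph{$r$-regular} if its $\Tor^S_p(-,\Bbbk)$
vanishes in degrees greater than $p+r$ for all $p$. The associated sheaf is then
$r$-regular as well \cite[Ch.~4]{eisenbud}. By Theorem~\ref{castelnuovo},
$R=S/I_C$ equals $\bigoplus_m H^0(L^m)$ and is $2$-regular.

Let $Y=C\times C$, with diagonal $\Delta$. For a line bundle $G$ on $C$, write
$G_1,G_2$ for its two pullbacks to $Y$, and set
\[
D_G=(G\boxtimes G)(-\Delta).
\]
A sheaf is \emph{acyclic} if it has no higher cohomology. If $G$ is very ample,
let $E_G$ and $M_G$ be the image and the kernel of the evaluation map
$H^0(G)\otimes\OO_Y\to G_1\oplus G_2$:
\begin{equation}\label{taut}
0\to M_G\to H^0(G)\otimes\OO_Y\to E_G\to0.
\end{equation}
We abbreviate $D_L,E_L,M_L$ to $D,E,M$.

\begin{lemma}\label{basic}
Let $G$ be a very ample line bundle on $C$.
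\begin{enumerate}
\item The projections $E_G\to G_1$ and $E_G\to G_2$ are surjective, with kernels
$G_2(-\Delta)$ and $G_1(-\Delta)$ respectively. Hence $E_G$ and $M_G$ are vector
bundles, $E_G$ has rank two, and $\det M_G=D_G^{-1}$.
\item If $\deg G\geq2g+1$, then $D_G$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be the kernel of the surjection $H^0(G)\otimes\OO_Y\to G_1$. The kernel
of $E_G\to G_1$ is the image of $K\to G_2$, a map which vanishes along $\Delta$. On
each curve $\{x\}\times C$ the induced map $K\to G_2(-\Delta)$ is the evaluation map
$H^0(G(-x))\otimes\OO_C\to G(-x)$, so it is surjective. The other projection is
symmetric.

(2) In the sequence $0\to D_G\to G\boxtimes G\to (G\boxtimes G)|_\Delta\to0$ the
last two terms are acyclic, and the map between them is surjective on global
sections by Theorem~\ref{castelnuovo}.
\end{proof}

Next we project $C$ into $\PP^3$ from general points of $C$.

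\begin{lemma}\label{projection}
Let $e=\deg L-g-3$, and let $Z=z_1+\dots+z_e$ be a general effective divisor of
degree $e$. Then $\OO_C(Z)$ is non-special, $B=L(-Z)$ is very ample, $M_B$ has rank
two, and there is an exact sequence
\[
0\to M_B\to M\to\bigoplus_{a=1}^e\OO_C(-z_a)\boxtimes\OO_C(-z_a)\to0.
\]
\end{lemma}

\begin{proof}
The hypothesis on $L$ says that $e\geq g$. Thus $\OO_C(Z)$ is non-special and $B$ is
a general point of $\Pic^{g+3}C$. If $H^1(B(-x-y))\neq0$ for some $x,y\in C$, then
$B\cong\omega_C(x+y-W)$ with $W$ effective of degree $g-3$. Such bundles form a
family of dimension at most $g-1$, which is empty if $g<3$. Therefore
\begin{equation}\label{halphen}
H^1(C,B(-x-y))=0\quad\text{for all }x,y\in C.
\end{equation}
By Riemann--Roch, $B$ is very ample and $h^0(B)=4$, so $M_B$ has rank two.

Let $\pi$ and $\tau$ be the projections of $Y\times C$ to $Y$ and to $C$, and let
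$\Gamma$ be the reduced divisor of points $((x,y),z)$ with $z=x$ or $z=y$. A section
vanishes on $\Gamma$ exactly when it vanishes on both components, so
$M_G=\pi_*(\tau^*G(-\Gamma))$ for $G=B,L$. Pull back $0\to B\to L\to L|_Z\to0$ by
$\tau$, twist by $-\Gamma$, and apply $\pi_*$. This gives the required sequence,
since the $z_a$ are distinct and $R^1\pi_*(\tau^*B(-\Gamma))=0$ by (\ref{halphen}).
\end{proof}

\begin{prop}\label{vanishing}
$H^i(Y,\wedge^jM\otimes D)=0$ for all $j\geq0$ and $i\geq\max(1,j)$.
\end{prop}

\begin{proof}
As $Y$ is a surface, we may assume $j\leq i\leq2$. By Lemma~\ref{projection},
$\wedge^jM\otimes D$ has a filtration with quotients of the form
\[
\wedge^tM_B\otimes D_{L(-Z')},\qquad 0\leq Z'\leq Z,\quad t+\deg Z'=j.
\]
We show that $H^i$ vanishes for each of these.

\step{$t=0$} Since $\deg L(-Z')\geq2g+1$, Lemma~\ref{basic}(2) applies.

\step{$t=2$} Here $Z'=0$. The quotient is
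$D_B^{-1}\otimes D_L=\OO_C(Z)\boxtimes\OO_C(Z)$, which is acyclic by the K\"unneth
formula.

\step{$t=1$} Put $\eta=\omega_C(Z'-Z)$ and $N=\eta\boxtimes\eta$. Since $M_B$ has
rank two, $M_B^*\cong M_B\otimes D_B$, and Serre duality gives
\[
H^i(M_B\otimes D_{L(-Z')})^*\cong H^{2-i}(M_B\otimes N).
\]
We compute the right side from the sequence
\[
0\to M_B\otimes N\to H^0(B)\otimes N\to E_B\otimes N\to0.
\]
Because $\OO_C(Z)$ is non-special, $h^0(\eta)\leq\deg Z'\leq1$, and so
$h^0(N)\leq1$. A nonzero section of the middle term is therefore a pure tensor. Its
image in $H^0(B_1\otimes N)$ is a product of two nonzero sections, hence is nonzero.
Thus $H^0(M_B\otimes N)=0$, which settles $i=2$.

If $i=1$, then $j=1$, so $Z'=0$ and $H^0(\eta)=0$. The K\"unneth formula now gives
$H^1(N)=0$ and $H^0(E_B\otimes N)\subset H^0((B_1\oplus B_2)\otimes N)=0$. Hence
$H^1(M_B\otimes N)=0$.
\end{proof}

The map $V\to H^0(Y,E)$ defines a graded $S$-module structure on
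\[
P=\bigoplus_{m\geq2}P_m,\qquad P_m=H^0(Y,\Sym^{m-2}E\otimes D).
\]

\begin{cor}\label{module}
The module $P$ is generated by $P_2$ and is $4$-regular.
\end{cor}

\begin{proof}
For each $j\geq0$, the $j$th exterior power of (\ref{taut}), twisted by $D$, is the
exact Koszul complex
\[
0\to\wedge^jM\otimes D\to\wedge^jV\otimes D\to\wedge^{j-1}V\otimes E\otimes D
\to\dots\to\Sym^jE\otimes D\to0.
\]
If $\Sym^mE\otimes D$ is acyclic for $0\leq m<j$, then this complex and
Proposition~\ref{vanishing} give
\[
H^i(\Sym^jE\otimes D)\cong H^{i+j}(\wedge^jM\otimes D)=0\qquad(i\geq1).
\]
By induction every $\Sym^mE\otimes D$ is acyclic, so the complex is an acyclic
resolution of $\wedge^jM\otimes D$. The global sections
$\wedge^{j-i}V\otimes P_{i+2}$ of this resolution form the part of degree $j+2$ of
the Koszul complex computing $\Tor^S(P,\Bbbk)$. Hence
\[
\Tor^S_p(P,\Bbbk)_{p+i+2}\cong H^i(Y,\wedge^{p+i}M\otimes D)\qquad(p,i\geq0).
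\]
For $p=0$ and $i\geq1$ the right side is zero by Proposition~\ref{vanishing}, so
$P_2$ generates $P$. For $i\geq3$ it is zero because $\dim Y=2$, so $P$ is
$4$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\widehat C\subset V^*$ be the affine cone over $C$. Then $R\otimes_\Bbbk R$ is
the ring of regular functions $f(u,v)$ on $\widehat C\times\widehat C$. Let $\sigma$
be the involution which exchanges $u$ and $v$. The sums $u+v$ are dense in the cone
over $\Sigma$, so $I_\Sigma$ is the kernel of
\[
\varphi:S\to R\otimes R,\qquad \varphi(F)(u,v)=F(u+v).
\]

By the K\"unneth formula, $R\otimes R=H^0(Y,\Sym(L_1\oplus L_2))$. The inclusions of
locally free sheaves $E\subset L_1\oplus L_2$ and
$D\subset L_1\otimes L_2\subset\Sym^2(L_1\oplus L_2)$ identify $\Sym E$ and, by
multiplication, $\Sym E\otimes D$ with subsheaves of $\Sym(L_1\oplus L_2)$. Both are
preserved by the exchange of factors. Thus the ring
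\[
T=H^0(Y,\Sym E)
\]
and the module $P$ are $\sigma$-stable graded subspaces of $R\otimes R$.

For $s\in V$, the element $\varphi(s)$ is the section of $E$ defined by $s$. So
$\varphi(S)$ lies in the ring of invariants $T^\sigma$, and $S$ acts on $P$ through
$\varphi$. In particular $\frac12(1+\sigma)$ is an $S$-linear projection of $P$ onto
$P^\sigma$. By Corollary~\ref{module}, the direct summand $P^\sigma$ is generated in
degree $2$ and is $4$-regular.

Define $\rho:T^\sigma\to R$ by $\rho(f)(u)=f(u,0)$. Then $\rho\circ\varphi$ is the
quotient map $S\to R$. We claim that
\begin{equation}\label{cycle}
\varphi(I_C)\subset\ker\rho\subset P^\sigma\subset\varphi(I_C).
\end{equation}
The first inclusion is clear.

\step{$\ker\rho\subset P^\sigma$} Let $f\in\ker\rho$. By symmetry
$f(u,0)=f(0,v)=0$; that is, $f$ maps to zero in both $\Sym L_1$ and $\Sym L_2$. Work
on an affine open subset of $Y$ where $L_1(-\Delta)$ and $L_2(-\Delta)$ have
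generators $a_1$ and $a_2$. By Lemma~\ref{basic}(1), the kernels of
$\Sym E\to\Sym L_1$ and $\Sym E\to\Sym L_2$ are the principal ideals $(a_2)$ and
$(a_1)$. So $f=a_2h$ for some $h$. Since $a_2$ has nonzero image in the domain
$\Sym L_2$, we get $h\in(a_1)$. Thus $f$ is a multiple of $a_1a_2$, which is a
section of $D(-\Delta)\subset D$. These open sets cover $Y$, so $f\in P$, and $f$ is
invariant.

\step{$P^\sigma\subset\varphi(I_C)$} It is enough to check this on generators, hence
in degree $2$. An invariant element of $P_2=H^0(Y,D)\subset V\otimes V$ is a
symmetric bilinear form $b$ on $V^*$ with $b(u,u)=0$ for all $u\in\widehat C$. The
quadric $Q(u)=\frac12b(u,u)$ then lies in $I_C$, and $Q(u+v)=b(u,v)$ for
$u,v\in\widehat C$. So $b=\varphi(Q)$, and (\ref{cycle}) is proved.

\step{Projective normality} Since $\rho\circ\varphi$ is surjective, (\ref{cycle})
gives
\[
T^\sigma=\varphi(S)+\ker\rho=\varphi(S)\cong S/I_\Sigma.
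\]
The ring $T$ is an integrally closed domain, being the ring of regular functions on a
smooth irreducible variety, the total space of $E^*$. An element of the fraction
field of $T^\sigma$ which is integral over $T^\sigma$ therefore lies in $T$, and it is
fixed by $\sigma$. Hence $S/I_\Sigma$ is integrally closed.

\step{Regularity} By (\ref{cycle}) we now have an exact sequence of graded
$S$-modules
\[
0\to P^\sigma\to S/I_\Sigma\to R\to0.
\]
As $P^\sigma$ is $4$-regular and $R$ is $2$-regular, $S/I_\Sigma$ is $4$-regular.
Hence $I_\Sigma$, and with it $\II_\Sigma$, is $5$-regular.
\end{proof}

\end{document}
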